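\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Construction}[thm]{Construction}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
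\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Groups of semisimple rank one]{Quotients by groups of semisimple rank one: rationality and moduli of weighted hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex linear algebraic group of semisimple rank one, not necessarily reductive. We prove that the field of invariants of every representation of $G$ is rational. As an application, we show that $93$ of the $95$ families of Fano $3$-fold weighted hypersurfaces have rational moduli spaces, and we prove the same for Reid's $95$ families of K3 surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with the rationality problem for linear actions of non-reductive groups, and with its consequences for moduli spaces of weighted hypersurfaces.

Let $G$ be a connected linear algebraic group over $\CC$ and let $V$ be a finite-dimensional $G$-module. The rationality problem asks whether $\CC(V)^G$ is purely transcendental over $\CC$; see \cite{Dol87} and \cite[\S2]{PV94}. A natural measure of its difficulty is the semisimple rank of $G$, that is, the rank of the quotient of $G$ by its radical.

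In semisimple rank zero the group is solvable, and the answer is positive by a theorem of Miyata \cite{Miy71}; see also \cite{Vin82}. In semisimple rank two the problem contains the question of the rationality of the moduli space of plane sextics, which is open. In semisimple rank one, the reductive case was settled in the eighties by Katsylo and Bogomolov \cite{Kat83,Kat84a,Kat84b,BK85}. Their work includes the rationality of the moduli spaces of binary forms and of hyperelliptic curves.

Many groups of semisimple rank one that occur in geometry are not reductive. Examples are the affine group of the plane, the automorphism groups of the Hirzebruch surfaces $\F_e$ with $e\geq1$, and those of many weighted projective spaces. To our knowledge, only particular representations of such groups have been treated. Bogomolov, B\"ohning and Graf von Bothmer proved rationality for generically free indecomposable representations of $\CC^n\rtimes\SL_n$ of sufficiently large dimension, and for certain two-step extensions \cite{BBB11}. Ma treated a number of linear systems on Hirzebruch surfaces in his work on trigonal curves and on $2$-elementary K3 surfaces \cite{Ma13,Ma15}. Our first result solves the problem in semisimple rank one, with no assumption on the radical, on the dimension, or on the stabilizers.

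\begin{thmA}
Let $G$ be a connected complex linear algebraic group of semisimple rank at most one. Then the fields $\CC(V)^G$ and $\CC(\PP(V))^G$ are rational for every non-zero $G$-module $V$.
\end{thmA}

Our main application concerns the $95$ families of quasi-smooth terminal Fano $3$-folds
$$
X_d\subset\PP(1,a_1,a_2,a_3,a_4),\qquad d=a_1+a_2+a_3+a_4,
$$
of Reid and Iano-Fletcher \cite{IF00}. Their anticanonical sections give Reid's $95$ families of K3 surfaces of degree $d$ in $\PP(a_1,a_2,a_3,a_4)$, which we consider together with the polarization $\OO(1)$. The $3$-folds are birationally rigid, and in particular irrational \cite{CPR00,CP17}, and their K-stability has been studied in \cite{CO24}. Their moduli spaces are unirational by construction.

\begin{thmB}
The moduli space of each of the $95$ families of Fano $3$-folds is rational, except possibly for quartic $3$-folds and sextic double solids. The moduli space of each of the $95$ families of polarized K3 surfaces is rational, except possibly for quartic surfaces and sextic double planes.
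\end{thmB}

The four excluded spaces are moduli spaces of ordinary hypersurfaces in $\PP^2$, $\PP^3$ or $\PP^4$. Our method does not decide their rationality.

The obstacle in Theorem A is that the quotient of $V$ by the radical carries an action of $\SL_2$ which has no reason to be linear, and which may have non-trivial generic stabilizer. So neither the theorem of Katsylo and Bogomolov nor the no-name lemma applies to it directly. We therefore enlarge the class of representations to the class of \emph{towers}: varieties obtained from a point by repeatedly taking equivariant projective bundles and equivariant birational modifications. This class contains the quotients of representations by the radical and the center, and it is closed under passing to slices. We then prove that every tower for $\PGL_2$ has a rational quotient. A non-trivial tower can be rebuilt so that it starts from a space of binary forms. If their degree is at least five, the action is generically free and the rest of the tower is controlled by a single conic. Otherwise, the slice method leads to a tower for a Borel subgroup, for the normalizer of a torus, or for the octahedral group, and these are analyzed directly.

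Theorem A covers $82$ of the families of $3$-folds and $91$ of the families of surfaces at once. For the other families in Theorem B the semisimple rank is two or three, and we use explicit normal forms.

\subsection*{Summary of the paper}
Section~\ref{Sec1} collects the classical tools. In Section~\ref{Sec2} we introduce towers and describe the quotient by the radical. Theorem A is proved in Section~\ref{Sec3}, and Theorem B in Section~\ref{Sec4}.

\section{Rational quotients and slices}\label{Sec1}

Varieties are complex and irreducible, and groups are linear algebraic. If $G$ acts on $Y$, then $Y/G$ denotes any variety with function field $\CC(Y)^G$. We write $\approx$ for birational equivalence. We say that $Y'$ is \emph{rational over} $Y$ if $Y'\approx Y\times\PP^m$ for some $m\geq0$.

We will freely use two standard facts. A $G$-stable subfield of $\CC(Y)$ containing $\CC$ is the function field of a $G$-variety, and an equivariant birational map is an isomorphism between invariant open subsets. A \emph{$G$-bundle} on $Y$ is a $G$-linearized vector bundle on a non-empty invariant open subset, which we shrink whenever necessary. With this convention $G$-bundles form an abelian category. We denote by $\PP(E)$ the bundle of lines in $E$.

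\begin{Lemma}[Miyata \cite{Miy71}]\label{lem:Miyata}
Let $K$ be a field, and let a group $G$ act on $K[t]$ by automorphisms preserving $K$. Then $K(t)^G$ is the fraction field of $K[t]^G$, and it is either $K^G$ or a simple transcendental extension of $K^G$.
\end{Lemma}

Hence, if $Y'\to Y$ is an equivariant $\A^1$-bundle, then $Y'/G$ is rational over $Y/G$. In particular, $E/G$ is rational over $\PP(E)/G$ for every $G$-bundle $E$. By the Lie--Kolchin theorem, $V/G$ and $\PP(V)/G$ are rational for every module $V$ over a connected solvable group $G$.

\begin{Lemma}[No-name lemma \cite{BK85,Dol87,CGR06}]\label{lem:noname}
If $G$ acts generically freely on $Y$, then every $G$-bundle $E$ on $Y$ has a basis of invariant rational sections. Consequently $E$, $\PP(E)$ and the flag bundle of $E$ are equivariantly birational to products of $Y$ with the respective fibers, with trivial action on the second factor.
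\end{Lemma}

\begin{Definition}
Let $H\subset G$ be a closed subgroup. An $H$-stable subvariety $Y_0$ of a $G$-variety $Y$ is an \emph{$H$-slice} if the natural map $G\times^HY_0\to Y$ is birational.
\end{Definition}

In this situation $Y/G\approx Y_0/H$. Every non-empty invariant open subset of $Y$ meets $Y_0$. Thus a $G$-bundle $E$ restricts to an $H$-bundle on $Y_0$, and $\PP(E|_{Y_0})$ is an $H$-slice of $\PP(E)$.

Finally, let $V_k$ be the $\SL_2$-module of binary forms of degree $k$.

\begin{thm}[Katsylo, Bogomolov \cite{Kat83,Kat84a,BK85}]\label{thm:KB}
The quotient $\PP(V_k)/\PGL_2$ is rational for every $k$.
\end{thm}

\section{Towers and the quotient by the radical}\label{Sec2}

In this section $H$ is a group, possibly disconnected, and $Z\subset H$ is a fixed finite central subgroup.

\begin{Definition}
Let $Y_0$ be an $H/Z$-variety. An $H/Z$-variety $Y$ is a \emph{tower over $Y_0$} if there are $H/Z$-varieties $Y_1,\dots,Y_n=Y$ such that each $Y_{i+1}$ is equivariantly birational to $\PP(E_i)$, where $E_i$ is an $H$-bundle on $Y_i$ on which $Z$ acts by a character. We call the $Y_i$ the \emph{stages}. A \emph{tower} is a tower over a point.
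\end{Definition}

\begin{Remark}\label{rem:steps}
The total space of an $H/Z$-bundle $E$ is a tower over its base, since $E\approx\PP(E\oplus\OO)$. If $Z$ acts by a character on a direct sum $E\oplus E'$ of $H$-bundles, with $E\neq0$, then linear projection identifies $\PP(E\oplus E')$ birationally with the $H/Z$-bundle $E'\otimes\OO(1)$ on $\PP(E)$.
\end{Remark}

We first remove a unipotent group.

\begin{Lemma}\label{lem:unipotent}
Let $K$ be a field of characteristic zero. Let a group $U$ act on $K[x_1,\dots,x_m]$ by automorphisms preserving $K$, and suppose that $u(x_j)-x_j\in K$ for all $u\in U$ and all $j$. Let $M$ be the $K^U$-vector space of invariant polynomials of degree at most one. Then $M$ has a finite basis $1,y_1,\dots,y_s$, the $y_i$ are algebraically independent over $K^U$, and
$$
K(x_1,\dots,x_m)^U=K^U(y_1,\dots,y_s).
$$
\end{Lemma}

\begin{proof}
The group $U$ acts on the top-degree form of a polynomial only through its coefficients. In particular, the top-degree form of an invariant polynomial has coefficients in $K^U$. Taking linear parts therefore embeds $M/K^U$ in the space of linear forms over $K^U$. This gives the first two assertions.

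Let $p/q$ be an invariant fraction in lowest terms, scaled so that one coefficient of the top-degree form of $q$ is $1$. For $u\in U$ we have $u(q)=c_uq$ with $c_u\in K^*$, and comparing that coefficient gives $c_u=1$. So $p$ and $q$ are invariant.

It remains to show that every invariant polynomial $p$ lies in $K^U[M]$. We use induction on its degree $e$, which we may assume to be positive. Let $p_e$ be its top-degree form. The operators $\partial/\partial x_j$ commute with $U$. Hence the derivatives of $p$ of order $e-1$ belong to $M$, and their linear parts are the corresponding derivatives of $p_e$. In characteristic zero, a form of degree $e$ is a polynomial in its derivatives of order $e-1$. So some element of $K^U[M]$ has top-degree form $p_e$, and subtracting it from $p$ lowers the degree.
\end{proof}

\begin{Proposition}\label{prop:radical}
Let $G=U\rtimes(T\times H)$, where $U$ is unipotent and $T$ is a torus, and set $G_0=U\rtimes(T\times Z)$. For every $G$-module $V$, the $H/Z$-variety $V/G_0$ is a tower.
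\end{Proposition}

\begin{proof}
Since $U$ is unipotent and normal, there is a filtration $0=F_0\subset\dots\subset F_n=V^*$ by $G$-submodules such that $U$ acts trivially on each $F_{i+1}/F_i$. Let $K_i\subset\CC(V)$ be the subfield generated by $F_i$. Fix $i$, and put
$$
K=K_i^U,\qquad L=K_{i+1}^U,\qquad D=T\times Z.
$$
It is enough to show that $K^D\subset L^D$ is the extension of function fields given by a tower.

By Lemma~\ref{lem:unipotent} we have $L=K(M)$, where $M$ is a $K$-vector space with a basis consisting of $1$ and of algebraically independent elements. The same holds for any other basis of $M$ containing $1$. The space $M$ is stable under $T\times H$, so it is the space of rational sections of a $(T\times H)$-bundle on a model of $K$.

Let $D_0$ be the kernel of the action of $D$ on $K$. It is diagonalizable and central in $T\times H$. Hence $M=\bigoplus_\chi M_\chi$, where $\chi$ runs over the characters of $D_0$, each summand is stable under $T\times H$, and $1\in M_1$. We adjoin the summands one at a time, starting with $M_1$. We will use that a faithful action of a diagonalizable group on a variety is generically free.

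By Lemma~\ref{lem:noname} for $D/D_0$, the space $M_1$ has a $D$-invariant basis $1,e_1,\dots,e_r$. Then $K(M_1)^D=K^D(e_1,\dots,e_r)$. This is the function field of $\PP(E^*)$, where $E=M_1^D$ is an $H$-bundle with trivial action of $Z$.

Now let $K'$ be the field obtained so far, and let $M_\chi$, with $\chi\neq1$, be the next summand. Extend $\chi$ to a character $\chi'$ of $D$. The kernel of the action of $D$ on $K'$ is contained in $D_0$, so it acts trivially on $K'M_\chi\otimes\chi'^{-1}$. By Lemma~\ref{lem:noname}, the space $K'M_\chi$ has a basis $e_0,\dots,e_r$ of semi-invariants of weight $\chi'$. These elements are algebraically independent over $K'$. Their span $E$ over $K'^D$ consists of all the semi-invariants of weight $\chi'$ in $K'M_\chi$. Thus $E$ is $H$-stable, and $Z$ acts on it by $\chi'|_Z$. Set $L'=K'(e_1/e_0,\dots,e_r/e_0)$. Then
$$
L'^D=K'^D(e_1/e_0,\dots,e_r/e_0)
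$$
is the function field of $\PP(E^*)$.

Finally, $K'(M_\chi)=L'(e_0)$, and $T\times H$ preserves the grading of $L'[e_0]$. By Lemma~\ref{lem:Miyata}, the field $L'(e_0)^D$ is generated over $L'^D$ by invariant monomials $ae_0^m$ with $a\in L'$. If there is none of positive degree, this field is $L'^D$. Otherwise it is generated by any one of least positive degree. The invariant monomials of that degree form an $H$-stable line over $L'^D$, so we obtain the total space of an $H/Z$-line bundle. This is a tower by Remark~\ref{rem:steps}.
\end{proof}

\section{The rationality of $V/G$}\label{Sec3}

For a closed subgroup $\Gamma\subset\PGL_2$, let $\tG$ be its preimage in $\SL_2$. A \emph{$\Gamma$-tower} is a tower for $H=\tG$ and $Z=\{\pm1\}$. We denote by $B\subset\PGL_2$ a Borel subgroup, by $N$ the normalizer of the diagonal torus, by $\fS_3\subset N$ a dihedral subgroup of order six, and by $\fS_4$ the octahedral subgroup.

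\begin{Remark}\label{rem:cubics}
A general binary cubic is apolar to a unique quadric, up to scalars, and the cubics apolar to a given non-zero quadric form a vector space of dimension two. Therefore $\PP(V_3)$ is a $\Gamma$-tower over $\PP(V_2)$ for every $\Gamma$.
\end{Remark}

\subsection{The generically free case}

\begin{Lemma}\label{lem:free}
Suppose that $\Gamma$ acts generically freely on $Y$, and that $Y/\Gamma$ and $(Y\times\PP^1)/\Gamma$ are rational. Then every $\Gamma$-tower over $Y$ has the same three properties.
\end{Lemma}

\begin{proof}
It suffices to consider one step $\PP(E)\to Y$. Generic freeness is clear. If $-1$ acts trivially on $E$, we apply Lemma~\ref{lem:noname} on $Y$ and on $Y\times\PP^1$.

Assume that $-1$ acts as $-1$. Then $E\boxtimes\OO(1)$ is a $\Gamma$-bundle on $Y\times\PP^1$, so $(\PP(E)\times\PP^1)/\Gamma$ is rational over $(Y\times\PP^1)/\Gamma$.

It remains to treat $\PP(E)/\Gamma$. If $\OO_Y\otimes V_1$ has a $\tG$-line subbundle $L$, then $E\otimes L$ is a $\Gamma$-bundle, and $\PP(E)/\Gamma$ is rational over $Y/\Gamma$. Otherwise $\OO_Y\otimes V_1$ is a simple $\tG$-bundle. The $\Gamma$-bundle $\Hom(\OO_Y\otimes V_1,E)$ has an invariant basis, so $E$ is a quotient of a direct sum of copies of this simple bundle. Hence $E\cong\OO_Y\otimes V_1^{\oplus m}$ for some $m$. By Remark~\ref{rem:steps}, $\PP(E)$ is birational to a $\Gamma$-bundle on $Y\times\PP^1$, and $\PP(E)/\Gamma$ is rational over $(Y\times\PP^1)/\Gamma$.
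\end{proof}

\subsection{Proper subgroups of $\PGL_2$}

\begin{Lemma}\label{lem:Borel}
If $Y$ is a $B$-tower, then $Y/B$ is rational.
\end{Lemma}

\begin{proof}
Let $E\neq0$ be a $\widetilde B$-bundle on a stage. After shrinking, the stage carries an ample linearized line bundle $L$ \cite{Sum74}. For $m\gg0$ the rational $\widetilde B$-module $H^0(E\otimes L^m)$ is non-zero, so it contains a semi-invariant. This gives a line subbundle of $E$, and by induction an invariant full flag. Thus $\PP(E)$ is birationally a sequence of equivariant $\A^1$-bundles, and Lemma~\ref{lem:Miyata} applies.
\end{proof}

\begin{Lemma}\label{lem:dihedral}
Let $\Gamma$ be $N$ or $\fS_3$. If $Y$ is a $\Gamma$-tower, then $Y/\Gamma$ is rational.
\end{Lemma}

\begin{proof}
The group $\tG$ is generated by its diagonal subgroup $A$ and by an element $\sigma$ such that $\sigma^2=-1$ and $\sigma a\sigma^{-1}=a^{-1}$ for $a\in A$. Every $\Gamma$-variety has an invariant affine open subset: take an $A$-invariant one in the smooth locus \cite{Sum74} and intersect it with its translate by $\sigma$. Since $\tG$ is reductive, it follows that every subbundle of a $\tG$-bundle has an invariant complement.

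Let $E\neq0$ be a $\tG$-bundle, and let $e\neq0$ be an $A$-semi-invariant section. If $e$ and $\sigma e$ are generically proportional, they span a $\tG$-line subbundle. Otherwise they span a subbundle $\OO\otimes W$, where $W=\CC e\oplus\CC\sigma e$ is a $\tG$-module. So $E$ is a direct sum of line bundles and of bundles $\OO\otimes W$ of this form.

We apply this to a step $\PP(E)\to Y_i$ of the tower. By Remark~\ref{rem:steps}, $\PP(E)$ is birational to a vector bundle on $Y_i$ or on some $Y_i\times\PP(W)$. This vector bundle is a direct sum of line bundles and of bundles $L\otimes W'$, with $L$ a line bundle and $W'$ a module as above. In turn, $L\otimes W'$ is birational to a line bundle on the product of its base with $\PP(W')$.

Consequently $Y$ is obtained from a point by two operations: taking the product with some $\PP(W)$, and taking the total space of a line bundle. Since line bundles can be pulled back, all the products may be taken first. By Lemma~\ref{lem:Miyata}, it is enough to treat $Y=\PP(W_1)\times\dots\times\PP(W_m)$.

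On $\PP(W_j)$ there is a coordinate $t_j$ which is $A$-semi-invariant and satisfies $\sigma t_j=-1/t_j$. Hence $\CC(Y)^A=\CC(u_1,\dots,u_s)$, where the $u_i$ are algebraically independent Laurent monomials in the $t_j$. After rescaling them, $\sigma u_i=1/u_i$. The functions $v_i=(u_i-1)/(u_i+1)$ satisfy $\sigma v_i=-v_i$. So $\CC(Y)^\Gamma$ is either $\CC$ or $\CC(v_1^2,v_2/v_1,\dots,v_s/v_1)$.
\end{proof}

\begin{Lemma}\label{lem:octahedral}
If $Y$ is an $\fS_4$-tower, then $Y/\fS_4$ is rational.
\end{Lemma}

\begin{proof}
Set $\Gamma=\fS_4$. Consider a stage $Y_i$ on which $\Gamma$ acts with kernel $\Gamma_0\neq1$. We claim that every $\tG$-bundle $E$ on $Y_i$ is isomorphic to $\OO\otimes W$ for some $\tG$-module $W$.

The group $\tG_0$ acts on the fibers of $E$. The isomorphism class of this representation does not depend on the fiber, and so it is invariant under conjugation by $\tG$. The group $\Gamma/\Gamma_0$ is a quotient of $\fS_3$, so its Sylow subgroups are cyclic. Hence each irreducible representation of $\tG_0$ extends to its inertia group in $\tG$ \cite[Corollaries 11.22 and 11.31]{Isa76}. Inducing this extension gives a $\tG$-module whose restriction to $\tG_0$ is the sum of the distinct conjugates of the given representation. Therefore there is a $\tG$-module $W$ which is $\tG_0$-isomorphic to the fibers of $E$. By Lemma~\ref{lem:noname}, the $\Gamma/\Gamma_0$-bundle $\Hom_{\tG_0}(\OO\otimes W,E)$ has an invariant basis. A general linear combination of this basis is generically an isomorphism, which proves the claim.

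It follows that some stage is birational to a product $\PP(W_1)\times\dots\times\PP(W_m)$, with $-1$ acting by a scalar on each $W_j$, and that this stage either is $Y$ or carries a faithful action. If all the $W_j$ factor through $\fS_3$, we are in the first case, and Lemma~\ref{lem:dihedral} applies.

Otherwise some $W_j$ has an irreducible summand which does not factor through $\fS_3$. The binary octahedral group has five such irreducible modules: $V_1$, $V_2$, their twists by the sign character, and $V_3$. By Remarks~\ref{rem:steps} and~\ref{rem:cubics}, $Y$ is then a tower over $\PP(V_k)$ with $k\in\{1,2\}$. The group $\Gamma$ acts generically freely on $\PP(V_k)$. The varieties $\PP(V_k)/\Gamma$ and $(\PP(V_1)\times\PP^1)/\Gamma$ are unirational of dimension at most two, hence rational. The variety $(\PP(V_2)\times\PP^1)/\Gamma$ is rational over $\PP^1/\Gamma$ by Lemma~\ref{lem:noname}. We conclude by Lemma~\ref{lem:free}.
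\end{proof}

\subsection{Proof of Theorem A}

\begin{Proposition}\label{prop:PGL2}
If $Y$ is a $\PGL_2$-tower, then $Y/\PGL_2$ is rational.
\end{Proposition}

\begin{proof}
Let $Y_i$ be the last stage on which the action is trivial. It is a rational variety, so we may assume that $Y_i\neq Y$. By the isotypic decomposition, the next bundle is $\OO\otimes W$ for an $\SL_2$-module $W$, and $W$ has a summand $V_k$ with $k\geq1$. Then $Y_{i+1}\approx\PP(W)\times Y_i$. By Remark~\ref{rem:steps}, $Y$ is a tower over $\PP(V_k)$, and by Remark~\ref{rem:cubics} we may assume that $k\neq3$.

If $k\geq5$, the action on $\PP(V_k)$ is generically free. The quotient $\PP(V_k)/\PGL_2$ is rational by Theorem~\ref{thm:KB}, and
$$
(\PP(V_k)\times\PP^1)/\PGL_2\approx\PP(V_k)/B
$$
is rational by Lemma~\ref{lem:Miyata}. So Lemma~\ref{lem:free} applies.

If $k=1$ or $k=2$, a suitable point of the open orbit of $\PP(V_k)$ is a $\Gamma$-slice, with $\Gamma=B$ or $\Gamma=N$ respectively. If $k=4$, the pencil $\PP\Span{x^4+y^4,x^2y^2}$ is a $\Gamma$-slice with $\Gamma=\fS_4$. Indeed, it meets the general orbit, it is fixed pointwise by a Klein four-group, this group is the whole stabilizer of a general member, and its normalizer is $\fS_4$.

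In these three cases, restricting the successive bundles to the slice gives a $\Gamma$-tower which is a $\Gamma$-slice of $Y$. Its quotient is rational by Lemma~\ref{lem:Borel}, \ref{lem:dihedral} or~\ref{lem:octahedral}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $\PP(V)/G\approx V/(G\times\Gm)$, it is enough to consider $V/G$. In semisimple rank zero this is Miyata's theorem. In semisimple rank one, the Levi decomposition shows that $G$ is a quotient of a group $U\rtimes(T\times\SL_2)$, and we may replace $G$ by this group. By Proposition~\ref{prop:radical}, $V/G_0$ is a $\PGL_2$-tower. Hence $V/G\approx(V/G_0)/\PGL_2$ is rational by Proposition~\ref{prop:PGL2}.
\end{proof}

We will also need a disconnected variant. Let $N'\subset\GL_2$ be the group of monomial matrices.

\begin{Corollary}\label{cor:monomial}
Let $P$ be a connected solvable group. Then $V/(P\times N')$ is rational for every $(P\times N')$-module $V$.
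\end{Corollary}

\begin{proof}
The group $P\times N'$ is a quotient of a group $U\rtimes(T\times\widetilde N)$. Apply Proposition~\ref{prop:radical} and Lemma~\ref{lem:dihedral}.
\end{proof}

\begin{Corollary}
For every $e\geq1$ and every non-empty complete linear system $|L|$ on $\F_e$, the quotient $|L|/\Aut(\F_e)$ is rational.
\end{Corollary}

\begin{proof}
The group of graded automorphisms of the Cox ring of $\F_e$ is connected of semisimple rank one. It acts linearly on $H^0(L)$ and surjects onto $\Aut(\F_e)$.
\end{proof}

For trisections of $\F_1$, this is the theorem of Ma on trigonal curves of odd genus \cite{Ma13}.

\section{The moduli spaces of the $95$ families}\label{Sec4}

Let $R$ be a polynomial ring whose variables have positive weights, and let $\Aut(R)$ be its group of graded automorphisms. This group is connected, with Levi factor $\prod_a\GL_{m_a}$, where $m_a$ is the number of variables of weight $a$. Its semisimple rank is the number of variables minus the number of distinct weights. Theorem A gives the following statement in every dimension.

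\begin{Corollary}\label{cor:weights}
If the weights of $R$ are pairwise distinct, except for at most one pair of equal weights, then $R_d/\Aut(R)$ is rational for every $d$.
\end{Corollary}

Let $X=\{f=0\}$ be a quasi-smooth member of one of the families in Theorem B. The section ring of $(X,\OO_X(1))$ is $R/(f)$ \cite{IF00}. The degree $d$ is larger than all the weights, so an isomorphism between two such rings lifts to an element of $\Aut(R)$. Moreover, every scalar multiplication on $R_d$ is induced by $\Aut(R)$. Thus the moduli space of the pairs $(X,\OO_X(1))$ is birational to $R_d/\Aut(R)$. For the $3$-folds we have $\OO_X(1)=\OO_X(-K_X)$, so this is the moduli space of the varieties themselves.

We number the families as in \cite{IF00,CPR00}. The families excluded in Theorem B are Nos.\ 1 and 3. By the list in \cite{IF00}, the other families of $3$-folds that Corollary~\ref{cor:weights} does not cover are the following eleven.
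$$
\begin{array}{r|l|r||r|l|r}
\text{No.}&\text{weights}&d&\text{No.}&\text{weights}&d\\ \hline
2&(1,1,1,1,2)&5&9&(1,1,2,3,3)&9\\
4&(1,1,1,2,2)&6&10&(1,1,1,3,5)&10\\
5&(1,1,1,2,3)&7&11&(1,1,2,2,5)&10\\
6&(1,1,1,2,4)&8&14&(1,1,1,4,6)&12\\
7&(1,1,2,2,3)&8&17&(1,1,3,4,4)&12\\
8&(1,1,1,3,4)&9&&&
\end{array}
$$
For the surfaces, where the first weight is omitted, only Nos.\ 2 and 4 remain.

We denote the variables of weight one by $x_i$, those of the next weight by $y$ or $y_i$, and those of the third weight by $z$ or $z_i$. We write $S^k$ for the space of forms of degree $k$ in the $x_i$.

\subsection{Reduction to a parabolic subgroup}

\begin{Lemma}\label{lem:parabolic}
Let $G$ be connected of semisimple rank two, and let $V\to W$ be a surjection of $G$-modules. If $\dim W\geq2$ and $G$ acts transitively on $\PP(W)$, then $V/G$ is rational.
\end{Lemma}

\begin{proof}
The stabilizer $P$ of a line in $W$ is a proper parabolic subgroup, so it is connected of semisimple rank at most one. The preimage of the line is a $P$-module and a $P$-slice of $V$. Apply Theorem A.
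\end{proof}

\begin{Proposition}\label{prop:first}
The moduli spaces of the $3$-folds Nos.\ $5,7,8,9,10$ and of the surfaces No.\ $2$ are rational.
\end{Proposition}

\begin{proof}
In each case $\Aut(R)$ has semisimple rank two. Consider the following monomials of degree $d$.
$$
\begin{array}{c|c|c|c|c|c}
\text{No. }5&\text{No. }7&\text{No. }8&\text{No. }9&\text{No. }10&\text{surfaces No. }2\\ \hline
z^2x_i&z^2y_i&z^2x_i&y^3z_i&y^3x_i&y^2x_i
\end{array}
$$
The span of all the other monomials of degree $d$ is a submodule of $R_d$. For Nos.\ 5 and 8, and for the surfaces, it consists of the polynomials of degree at most one in the last variable. For No.\ 7 it is the sum of the analogous space and $z^2S^2$. For No.\ 9 it is the preimage of the cubics in $z_0,z_1$ under reduction modulo $(x_0,x_1)$. For No.\ 10, an automorphism sends $z$ into $\CC z+yS^2+S^5$, and the monomials involving $z$ lie in $\CC z^2+zyS^2+zS^5$; so the image of a monomial not divisible by $y^3$ has degree at most two in $y$.

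In all cases the projectivization of the quotient is a line or a plane on which $\Aut(R)$ acts transitively, and Lemma~\ref{lem:parabolic} applies.
\end{proof}

\begin{Proposition}\label{prop:second}
The moduli space of the $3$-folds No.\ $2$ is rational.
\end{Proposition}

\begin{proof}
Write $f=\ell y^2+f_3y+f_5$, where $\ell,f_3,f_5$ are forms in $x_0,\dots,x_3$. The condition $\ell=ax_0$, with $a\in\CC$, defines a slice for the group $U\rtimes H$. Here $H=\GL_3\times\Gm^2$ acts on $(x_1,x_2,x_3)$, $x_0$ and $y$, while $U$ consists of the substitutions
$$
x_i\mapsto x_i+v_ix_0\quad(i=1,2,3),\qquad y\mapsto y+q,\qquad v\in\CC^3,\ q\in S^2.
$$

Set $c=f_3|_{x_0=0}$. On the affine variety of smooth ternary cubic forms $c$, the quintics $c\,\partial_vc$ form a subbundle of rank three of the trivial bundle of ternary quintics. Since $\GL_3$ is reductive, it has an invariant complement $\cK$.

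The discriminant $f_3^2-4ax_0f_5$ is not affected by $q$, and its coefficient of $x_0$ changes by $2c\,\partial_vc$. So there is a unique $v$ that moves this coefficient into $\cK_c$. If $a\neq0$, there is then a unique $q$ that makes $f_3$ equal to $c$. Hence a general $U$-orbit contains exactly one polynomial of the form
$$
ax_0y^2+cy+q_5+x_0q_4+\dots+x_0^4q_1+x_0^5q_0,\qquad q_5\in\cK_c,
$$
where $q_j$ is a form of degree $j$ in $x_1,x_2,x_3$. These polynomials form an $H$-bundle on the $H$-module $W$ of tuples $(a,c,q_4,\dots,q_0)$.

A general plane quartic has no automorphisms. So an element of $H$ fixing a general point of $W$ acts on $x_1,x_2,x_3$ by a scalar $\lambda$. The terms $x_0q_4$, $x_0^2q_3$ and $cy$ show that $\lambda^5=1$, and that this element multiplies $x_0$ by $\lambda$ and $y$ by $\lambda^2$. It therefore acts trivially on all of $R_5$. By Lemma~\ref{lem:noname}, the moduli space is rational over $W/H$. The latter is rational by Lemma~\ref{lem:parabolic}, applied to the projection onto $q_1$.
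\end{proof}

\subsection{Normal forms}

\begin{Construction}\label{constr:cubic}
In Nos.\ 4 and 17 there are exactly two variables $w_0,w_1$ of maximal weight, and this weight is $d/3$. Write $R=R'[w_0,w_1]$. A linear change of $w_0,w_1$ brings the cubic part of a general $f$ to the form $aw_0^3+bw_1^3$, and this change is unique up to $N'$. There is then a unique translation $w_i\mapsto w_i+g_i$, with $g_i\in R'_{d/3}$, that removes the terms in $w_0^2R'$ and $w_1^2R'$. Hence
$$
V=\Span{w_0^3,w_1^3}\oplus w_0w_1R'_{d/3}\oplus\Span{w_0,w_1}R'_{2d/3}\oplus R'_d
$$
is an $(\Aut(R')\times N')$-slice of $R_d$. This holds for the surfaces as well.
\end{Construction}

\begin{Construction}\label{constr:square}
In Nos.\ 6, 11 and 14 the variable $z$ has weight $d/2$. Write $R=R'[z]$. Completing the square brings a general $f$ to the form $z^2-F$ with $F\in R'_d$, and so $R_d/\Aut(R)\approx R'_d/\Aut(R')$. In Nos.\ 6 and 14, a unique translation of $y$ removes from $F$ the second highest power of $y$. We obtain the $(\GL_3\times\Gm)$-slices
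$$
V=\CC y^4\oplus y^2S^4\oplus yS^6\oplus S^8\qquad\text{and}\qquad V=\CC y^3\oplus yS^8\oplus S^{12}.
$$
\end{Construction}

\begin{Proposition}\label{prop:third}
The moduli spaces of the $3$-folds Nos.\ $4,6,14$ are rational.
\end{Proposition}

\begin{proof}
The constructions above give a module $V=W\oplus S^d$ over $H=\GL_3\times H'$, where $H'=N'$ for No.\ 4 and $H'=\Gm$ otherwise. We compute the stabilizer $Z$ of a general point of $W$. General plane quartics and octics have no projective automorphisms, and two general quartics are not projectively equivalent. So an element of $Z$ acts on the $x_i$ by a scalar $\lambda$, and in No.\ 4 it does not exchange $y_0$ and $y_1$. The coefficients then force it to act on the remaining variables by a scalar $\nu$, as follows.
$$
\begin{array}{c|c|c}
\text{No.}&Z&\chi\\ \hline
4&\lambda^6=1,\ \nu=\lambda^2&\det_y/\det_x\\
6&\lambda^8=1,\ \nu=\lambda^2&\det_x/\det_y\\
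14&\lambda^{24}=1,\ \nu=\lambda^{-8}&\det_x^3\det_y
\end{array}
$$
Here $\det_x$ and $\det_y$ are the determinants on the two factors of $H$, and the character $\chi$ restricts to $\lambda$ on $Z$.

Thus $Z$ is central, $H/Z$ acts generically freely on $W$, and $S^1$ and $S^d$ become $H/Z$-modules after twisting by powers of $\chi$. Let $\Fl$ be the flag variety of $S^1$, and let $B_3\subset\GL_3$ be a Borel subgroup. Lemma~\ref{lem:noname} gives
$$
W/H\times\PP^3\approx(W\times\Fl)/H\approx W/(B_3\times H'),
$$
which is rational by Lemma~\ref{lem:Miyata} or Corollary~\ref{cor:monomial}. On the other hand, $V/H$ is rational over $(W\times\PP(S^d))/H\approx W/H\times\PP(S^d)$. Since $\dim\PP(S^d)\geq3$, the quotient $V/H$ is rational.
\end{proof}

\begin{Proposition}\label{prop:fourth}
The moduli spaces of the $3$-folds Nos.\ $11,17$ and of the surfaces No.\ $4$ are rational.
\end{Proposition}

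\begin{proof}
Consider first No.\ 17 and the slice $V$ of Construction~\ref{constr:cubic}. Here $R'=\CC[x_0,x_1,y]$. The coefficient of $z_0z_1y$ defines a two-dimensional quotient of $V$, and the group acts transitively on its projectivization. The stabilizer of a line in this quotient is $P\times N'$, with $P$ a Borel subgroup of $\Aut(R')$. The preimage of the line is a linear $(P\times N')$-slice, and Corollary~\ref{cor:monomial} applies.

For the surfaces No.\ 4, Construction~\ref{constr:cubic} gives the $(\GL_2\times N')$-module
$$
V=\Span{y_0^3,y_1^3}\oplus y_0y_1S^2\oplus\Span{y_0,y_1}S^4\oplus S^6.
$$
All the degrees in $x$ are even, so we may replace the group by $\PGL_2\times\Gm\times N'$. View $V$ birationally as a vector bundle on $\PP(S^6)$, where $\PGL_2$ acts generically freely and $\Gm\times N'$ acts trivially. Applying Lemma~\ref{lem:noname} to $\OO(-1)$, $\OO\otimes S^2$ and $\OO\otimes S^4$, we get
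$$
V/\PGL_2\approx\PP(S^6)/\PGL_2\times W,
$$
where $\Gm\times N'$ acts trivially on the first factor and linearly on $W$. We conclude by Theorem~\ref{thm:KB} and Corollary~\ref{cor:monomial}.

Finally, consider No.\ 11. Let $S^k_y$ be the space of forms of degree $k$ in $y_0,y_1$. In Construction~\ref{constr:square} write $F=F_0+\dots+F_5$, with $F_j\in S_y^{5-j}\otimes S^{2j}$. On the affine variety of quintics $F_0$ with distinct roots, the two partial derivatives of $F_0$ span a subbundle of $\OO\otimes S^4_y$. Choose a $\GL_2$-invariant complement $\cK$; it descends to $\PP(S^5_y)$. A translation $y_i\mapsto y_i+q_i$, with $q_i\in S^2$, adds $\sum_iq_i\,\partial F_0/\partial y_i$ to $F_1$. So the condition $F_1\in\cK_{F_0}\otimes S^2$ defines a $(\GL_2\times\GL_2)$-slice.

By Lemma~\ref{lem:Miyata}, it is enough to prove rationality after projectivizing each $F_j$. This leaves a fiber product of four projective bundles over $\PP(S^5_y)\times\PP(S^{10})$, and $\PGL_2\times\PGL_2$ acts generically freely on this base. The four vector bundles have even degree in $x$. After twisting by $\OO_{\PP(S^5_y)}(1)$ those of odd degree in $y$, they are all $(\PGL_2\times\PGL_2)$-bundles. By Lemma~\ref{lem:noname}, the moduli space is rational over
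$$
\PP(V_5)/\PGL_2\times\PP(V_{10})/\PGL_2,
$$
which is rational by Theorem~\ref{thm:KB}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Corollary~\ref{cor:weights} with Propositions~\ref{prop:first}, \ref{prop:second}, \ref{prop:third} and~\ref{prop:fourth}.
\end{proof}

\end{document}
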